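\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newcounter{NN}
\newtheorem{thm}[NN]{Theorem}
\newtheorem{prop}[NN]{Proposition}
\newtheorem{lem}[NN]{Lemma}
\newtheorem{cor}[NN]{Corollary}
\newtheorem{defi}[NN]{Definition}
\newtheorem{exam}[NN]{Example}
\def\cA{{\cal A}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\T{{\cal T}}
\def\W{{\cal W}}
\def\Y{{\cal Y}}
\def\ham{{\cal X}}
\def\bbC{\mathbb{C}}
\def\bbK{\mathbb{K}}
\def\bbZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\hH{\widehat{H}}
\newcommand{\FI}{\mathop{\rm FI}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}

\title{\bf Integrable and non-integrable linear deformations of superintegrable Lotka-Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marquette, van der Kamp and Quispel deformed a superintegrable Lotka-Volterra Hamiltonian by adding special linear combinations of its integrals. We classify all such deformations, in every dimension. For an explicit list of coefficients, which includes new families, the deformed system is Liouville integrable with rational integrals and maximally superintegrable with elementary integrals, and we count its rational integrals exactly. For all other coefficients it is not integrable, even when Liouvillian integrals are allowed. From dimension six onwards, a generic deformation has no rational integrals beyond the obvious ones. We also prove the birationality conjecture of these authors, which shows that the known integrals of the undeformed system generate all its rational integrals.
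\end{abstract}

\section{Introduction}
The Lotka-Volterra (LV) system
\begin{equation}\label{LV}
\dot x_i=x_i\Big(\sum_{j>i}x_j-\sum_{j<i}x_j\Big),\qquad i=1,\ldots,n,
\end{equation}
is both Liouville integrable and maximally superintegrable. Its exact solution goes back to Bogoyavlenskij \cite{Bog}. Two families $F_i,G_j$ of rational integrals, and their Poisson brackets, were found in \cite{KKQTV}. Integrable generalisations of this and related systems have been obtained by changing the interaction coefficients \cite{KQV,KMQ2}, by adding lower order terms \cite{CHK,EKV,KMQ}, and by deforming the bracket \cite{BBM}.

Marquette, van der Kamp and Quispel \cite{MKQ} proposed another construction. They add to the Hamiltonian $H$ an element of a subalgebra of integrals, and obtain integrals of the new system from the commutant of that subalgebra. In Section 6 of their paper they introduce the general linear combination $L$ of the $F_i$ and $G_j$. The cases they solve are combinations of the $F_i$ alone and certain combinations of two or three terms, some of which lead to transcendental integrals. All their examples are superintegrable, and they suggest that the construction preserves this property. They also conjecture that the integrals of \eqref{LV}, together with $x_n$, are birational coordinates, and verify this for odd $n\leq13$ and even $n\leq16$.

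In this paper we decide the integrability of $H+L$ for all $L$ and all $n$ (Theorem \ref{main}). The integrable deformations form a short list, which is strictly larger than the set of examples in \cite{MKQ}. Off this list, $H+L$ is not superintegrable of any rank, and in particular not Liouville integrable. This holds in the class of Liouvillian functions, which contains all the transcendental integrals used in \cite{MKQ}. For $n\geq6$ the commutant of a generic $L$ is as small as possible (Theorem \ref{gen}). The birationality conjecture is proved along the way (Theorem \ref{bir}).

The tools for the negative results are not new. Obstructions from variational equations are due to Ziglin \cite{Zig} and Morales-Ruiz and Ramis \cite{MR}. For Liouvillian integrals see Singer \cite{Sin} and Casale \cite{Cas}, and for the behaviour of such obstructions under specialisation see \cite{CD}. Passing to a face of the Newton polytope is in the spirit of Kozlov and Treshchev \cite{KT}, and the final computation is a variant of Poincar\'e's small parameter method. We prove the elementary versions of these tools that we need.

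Section \ref{sec2} contains the definitions and general lemmas. In Section \ref{sec3} we construct log-canonical coordinates on the algebra of integrals and prove the conjecture. The classification is stated in Section \ref{sec4}. Its positive part is proved in Section \ref{sec5} and its negative part in Section \ref{sec6}.

\section{Poisson algebras, superintegrability and variational equations}\label{sec2}
Let $\cA_n=\bbC(x_1,\ldots,x_n)$ be equipped with a Poisson bracket. We write $\ham_h=\{\cdot,h\}$, and $\FI(h)$ for the field of rational first integrals of $\ham_h$. A dot denotes the derivation under consideration, and $\overline E$ is the algebraic closure of a field $E$. All fields have characteristic zero. Coordinates $z_i$ are \emph{log-canonical} if all $\{z_i,z_j\}/(z_iz_j)$ are constants.

An extension of a differential field is \emph{Liouvillian} if it is obtained in finitely many steps $E\subset E(\theta)$, where $\theta$ is algebraic over $E$, or $\dot\theta\in E$, or $\dot\theta/\theta\in E$. A \emph{Liouvillian function} is a meromorphic function on a ball that is built from rational functions in the same way, the conditions being imposed on all partial derivatives. Such a tower of functions is a Liouvillian extension for every rational vector field. \emph{Elementary} functions, built from algebraic functions, exponentials and logarithms, are Liouvillian. The following is \cite[Definition 3]{MKQ}, with a choice of function class.

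\begin{defi}\label{def}
A Hamiltonian $h$ is \emph{superintegrable of rank $r\geq1$}, in a given class of functions, if that class contains functionally independent $f_1=h,f_2,\ldots,f_{n-r}$ such that $f_1,\ldots,f_r$ commute with all of them and $\ham_{f_1},\ldots,\ham_{f_r}$ are linearly independent. It is \emph{maximally superintegrable} if $r=1$, and \emph{Liouville integrable} if $2r$ is the rank of the bracket.
\end{defi}

We count rational integrals with a standard argument, cf.\ \cite{Kol}.

\begin{lem}\label{count}
Let $E$ be a differential field with field of constants $I$. Let $\theta_1,\ldots,\theta_s$ be algebraically independent over $E$, with $\omega_j=\dot\theta_j/\theta_j\in E$, and put
\[
\Lambda=\{e\in\bbZ^s\mid e\cdot\omega=\dot f/f\text{ for some }0\neq f\in E\}.
\]
The constants of $E(\theta)$ are generated over $I$ by the corresponding functions $\theta^e/f$. In particular, they have transcendence degree $\rk\Lambda$ over $I$.
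\end{lem}
\begin{proof}
Let $U/V$ be constant, with $U,V\in E[\theta]$ coprime. Then $U$ divides $\dot U$, and comparing degrees gives $\dot U=\lambda U$, $\dot V=\lambda V$ with $\lambda\in E$. Every term of $U$ and $V$ satisfies the same equation. So the quotient of two terms is a constant of the stated form.
\end{proof}

\begin{cor}\label{solved}
Suppose $\cA_n=I(\zeta,\theta_1,\ldots,\theta_s)$, where $I\ni h$ is generated by $n-s-1$ first integrals of $\ham_h$, and where $\dot\zeta\neq0$ and all $\omega_j=\dot\theta_j/\theta_j$ lie in $I(\zeta)$. Then $h$ is maximally superintegrable with elementary integrals, and $\FI(h)$ has transcendence degree $n-r$, where $r=1+s-\rk\Lambda$. If $e\in\Lambda$, all residues of $e\cdot\omega\,d\zeta/\dot\zeta$ are integers.
\end{cor}
\begin{proof}
Add the $s$ elementary integrals $\log\theta_j-\int\omega_j\,d\zeta/\dot\zeta$ to a transcendence basis of $I$ that contains $h$. The rest is Lemma \ref{count} with $E=I(\zeta)$.
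\end{proof}

A \emph{differential module} over $E$ is a finite-dimensional vector space $V$ with an additive map $\nabla$ such that $\nabla(fv)=\dot fv+f\nabla v$. An \emph{invariant chain} is an increasing chain of $\nabla$-stable subspaces of $V\otimes\overline E$. We call $V$ \emph{triangular} if it has an invariant chain with members of every dimension. Submodules and quotients of triangular modules are triangular.

Let $\partial$ be a $\bbK$-derivation of a finitely generated field $E/\bbK$. The $\bbK$-derivations of $E$ form a differential module $\T(E/\bbK)$, with $\nabla=[\partial,\cdot]$. This is the variational equation along the generic solution. When it is triangular for $\partial=\ham_h$, we say that \emph{$h$ is triangular on $E/\bbK$}.

\begin{lem}\label{spec}
\begin{enumerate}[(i)]
\item An invariant chain of $V\otimes E'$, with $E'/E$ Liouvillian, yields an invariant chain of $V$ with the same dimensions. Members defined over $E$ are unchanged.
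\item Let $h$ be a Laurent polynomial in log-canonical coordinates $z_j$ over $\bbK$. Give the $z_j$ integer weights, and let $h_0$ be the part of $h$ of highest weight. An invariant chain of $\T(\bbK(z)/\bbK)$ for $h$ yields one for $h_0$ with the same dimensions. If $\ham_{h_0}\neq0$, the members $\langle\ham_h\rangle$ and $\ker dh$ become $\langle\ham_{h_0}\rangle$ and $\ker dh_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the algebraically closed field of Puiseux series in $\epsilon$ over an algebraically closed field $R$. Let $O$ be its valuation ring. Suppose that a derivation preserves $O$ and its maximal ideal, and that the matrix of $\nabla$ has entries in $O$. By Gaussian elimination with pivots of minimal order, every subspace $\W$ has an echelon basis with entries in $O$ and pivots $1$. Hence the vectors of $\W$ with entries in $O$ reduce, at $\epsilon=0$, to a subspace over $R$ of the same dimension. Reduction preserves inclusions and stability.

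For (i) it suffices to treat one transcendental step $E(\theta)$. Take $R=\overline E$ and $\epsilon=1/\theta$, so that $\dot\epsilon/\epsilon\in O$.

For (ii) take $R=\overline{\bbK(z)}$ and $\dot\epsilon=0$. Substitute $z_j\mapsto\epsilon^{-k_j}z_j$, where $k_j$ is the weight of $z_j$. This preserves the bracket and the basis $z_j\partial/\partial z_j$, and it takes $h$ to $\epsilon^{-k}(h_0+O(\epsilon))$ for some $k$. The constant factor $\epsilon^{-k}$ does not affect stability.
\end{proof}

\begin{lem}\label{tri}
\begin{enumerate}[(i)]
\item If $h\in\cA_n$ is superintegrable of some rank with Liouvillian integrals, then $h$ is triangular on $\cA_n/\bbC$.
\item Let $h$ be triangular on $E/\bbK$, where $E=\bbK(z)$ with $z$ log-canonical. Let $E'\ni h$ be a subfield generated over $\bbK$ by Laurent monomials, and let $\bbK\subset\bbK'\subset E'$ be a field of first integrals. Then $h$ is triangular on $E'/\bbK'$.
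\end{enumerate}
\end{lem}
\begin{proof}
(i) Over a Liouvillian extension containing the $f_i$, the spaces $\langle\ham_{f_1},\ldots,\ham_{f_j}\rangle$, $j\leq r$, and $\ker df_1\cap\cdots\cap\ker df_j$, $j\leq n-r$, are stable. The largest of the former equals the smallest of the latter, so they form a complete chain. Apply Lemma \ref{spec}(i).

(ii) The derivation $\{z_j,\cdot\}/z_j$ multiplies each monomial by a constant, so it preserves $E'$. Hence $\dot z_j/z_j\in E'$, the field $E'$ is stable, and $E/E'$ is Liouvillian. The module $\T(E/\bbK')$ is a submodule of $\T(E/\bbK)$, and it maps onto $\T(E'/\bbK')\otimes E$ by restriction. Apply Lemma \ref{spec}(i) again.
\end{proof}

\section{The Lotka-Volterra system and its algebra of integrals}\label{sec3}
System \eqref{LV} is $\ham_H$ for
\begin{equation}\label{PB}
H=x_1+\cdots+x_n,\qquad \{x_i,x_j\}=x_ix_j\quad(i<j).
\end{equation}
Let $n\geq4$, $m=\lfloor(n+1)/2\rfloor$ and $N=\lfloor n/2\rfloor-1$. Put
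\[
u_l=x_1+\cdots+x_l,\qquad v_l=H-u_l,\qquad \Pi_i=\prod_{l=1}^i\frac{x_{2l-1}}{x_{2l}}.
\]
The bracket has rank $2N+2$. For odd $n$ it has the Casimir $C=\Pi_{m-1}x_n$, and we write $c=CH$. We relabel the remaining integrals $F_i,G_j$ of \cite{KKQTV,MKQ} as follows: for $i=1,\ldots,N$,
\[
b_i=G_{m-i}=v_{2i}\Pi_i,\qquad
a_i=\begin{cases}F_{i+1}=Cu_{2i+1}/(\Pi_ix_{2i+1})&n\text{ odd},\\ F_i=u_{2i}\Pi_i/\Pi_m&n\text{ even}.\end{cases}
\]
The formula for $b_i$ also gives $b_0=H$ and, for odd $n$, $b_{N+1}=C$. Let $\bbK=\bbC(H,C)$ for odd $n$ and $\bbK=\bbC(H)$ for even $n$. The algebra of integrals is $\F=\bbK(a,b)$.

By \cite{KKQTV}, see also \cite[Section 3]{MKQ}, the $n-1$ generators of $\F$ are independent, the elements of $\bbK$ are Casimirs of $\F$, and $\{a_i,a_j\}=\{b_i,b_j\}=0$. For odd $n$ one has $\{a_i,b_j\}=0$ if $i<j$, and
\begin{equation}\label{PBO}
\{a_i,b_j\}=(c-a_ib_i)\prod_{l=j}^{i-1}\frac{a_lb_l-c}{a_lb_{l+1}+c}\qquad(j\leq i).
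\end{equation}
For even $n$,
\begin{equation}\label{PBE}
\{a_i,b_j\}=-a_{\min(i,j)}b_{\max(i,j)}.
\end{equation}
The involution $\imath(x_i)=x_{n+1-i}$ negates the bracket, fixes $\bbK$, and exchanges $a_i$ with $b_{N+1-i}$.

The partial sums $u_l$ are familiar from the explicit solution of \eqref{LV}, cf.\ \cite{KKQTV,KQV}. We use the functions
\[
w_l=\frac{u_l}{v_l}=\frac{H}{v_l}-1,\qquad \xi_l=w_l-w_{l-1}=\frac{Hx_l}{v_{l-1}v_l},\qquad l=1,\ldots,n-1,
\]
with $w_0=0$. For $i\leq j$ we have $\{v_i,v_j\}=(v_i-v_j)v_j$. As $v_0=H$, the Leibniz rule gives $\{w_i,w_j\}=w_i(w_j-w_i)$ and $\{w_l,H\}=Hw_l$. Taking differences,
\begin{equation}\label{xi}
\{\xi_i,\xi_j\}=\xi_i\xi_j\quad(i<j),\qquad\{\xi_l,H\}=\xi_lH.
\end{equation}
Thus a ratio $\xi_i/\xi_j$ commutes with $H$, and with every $\xi_l$ whose index lies outside the interval spanned by $i$ and $j$. Substitution and \eqref{xi} give
\begin{equation}\label{bxi}
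b_i=H\prod_{l=1}^i\frac{\xi_{2l-1}}{\xi_{2l}},\qquad \{\xi_l,b_i\}=\one_{l>2i}\,\xi_lb_i,\qquad\text{and, for odd $n$,}\quad a_i=\frac{c}{b_i}\,\frac{w_{2i+1}}{\xi_{2i+1}}.
\end{equation}
For $j=1,\ldots,N+1$ put $\eta_j=\xi_{2j-1}+\xi_{2j}$, except that $\eta_{N+1}=\xi_{n-1}$ when $n$ is even. Define
\[
\tau=b_N\eta_{N+1}/H,\qquad d_j=\eta_j/\tau,\qquad\text{so that }d_{N+1}=H/b_N.
\]

\begin{prop}\label{coord}
We have $\F=\bbK(b_1,\ldots,b_N,d_1,\ldots,d_N)$ and $\cA_n=\F(\tau)$. These coordinates are log-canonical:
\begin{equation}\label{bd}
\{b_i,b_j\}=0,\qquad\{b_i,d_j\}=\one_{j\leq i}\,b_id_j,\qquad\{d_i,d_j\}=d_id_j\quad(i<j),
\end{equation}
and $\{\tau,H\}=\tau H$, $\{\tau,b_i\}=\tau b_i$, $\{\tau,d_i\}=0$, for $1\leq i,j\leq N$. Moreover,
\begin{equation}\label{abd}
a_i=\begin{cases}\dfrac{c}{b_i}+\dfrac{d_1+\cdots+d_i}{d_{i+1}}\Big(\dfrac{c}{b_i}+\dfrac{c}{b_{i+1}}\Big)&n\text{ odd},\\[2mm]
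b_i(d_1+\cdots+d_i)&n\text{ even}.\end{cases}
\end{equation}
\end{prop}
\begin{proof}
By \eqref{xi} and \eqref{bxi}, $\{\eta_i,\eta_j\}=\eta_i\eta_j$ for $i<j$, and $\{\eta_j,b_i\}=\one_{j>i}\,\eta_jb_i$ for $0\leq i\leq N$. Hence $\tau$ commutes with $\eta_1,\ldots,\eta_N$, and the stated brackets follow.

Note that $w_{2i}=\tau(d_1+\cdots+d_i)$. For odd $n$, \eqref{abd} follows from \eqref{bxi} and $\eta_{i+1}=\xi_{2i+1}(1+b_i/b_{i+1})$. For even $n$, we have $\tau=\Pi_m$ and $a_i/b_i=w_{2i}/\Pi_m$.

The relations \eqref{abd} can be solved rationally for the $d_j$. For even $n$ this is clear. For odd $n$ they determine every $(d_1+\cdots+d_i)/d_{i+1}$, hence all ratios of $d_1,\ldots,d_{N+1}$, and $d_{N+1}$ is known. So $\F=\bbK(b,d)$. Finally, $\F(\tau)$ contains the $\eta_j$ and the ratios $\xi_{2i-1}/\xi_{2i}=b_i/b_{i-1}$. It therefore contains all $\xi_l$, all $v_l=H/(1+w_l)$, and all $x_l=v_{l-1}-v_l$.
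\end{proof}

The next theorem proves the birationality conjectured in \cite[Section 2 and Appendix A]{MKQ}. It also answers, for \eqref{LV}, Vanhaecke's question \cite[Question 5]{MKQ}.

\begin{thm}\label{bir}
We have $\cA_n=\F(x_n)$ and $\FI(H)=\F$.
\end{thm}
\begin{proof}
From $H/x_n-1=w_{n-1}=\tau(d_1+\cdots+d_{N+1})$ we get $\F(x_n)=\F(\tau)=\cA_n$. In the coordinates of Proposition \ref{coord}, $\ham_H=H\tau\,\partial/\partial\tau$.
\end{proof}

\section{Linear deformations of the Hamiltonian}\label{sec4}
For $\alpha,\beta\in\bbC^N$ we consider
\begin{equation}\label{L}
\hH=H+L,\qquad L=\sum_{i=1}^N(\alpha_ia_i+\beta_ib_i),\qquad P=\{i\mid\alpha_i\neq0\},\quad Q=\{j\mid\beta_j\neq0\}.
\end{equation}
When these sets are non-empty we write $p=\max P$ and $q=\min Q$. The involution $\imath$ turns $(\alpha_i,\beta_i)$ into $(\beta_{N+1-i},\alpha_{N+1-i})$.

\begin{defi}
For odd $n$, we call $L$ \emph{admissible} if there is at most one pair $(i,j)\in P\times Q$ with $j\leq i$. For even $n$, we call $L$ admissible if at least one of the following holds:
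\begin{enumerate}[(E1)]
\item $\alpha$ and $\beta$ are linearly dependent;
\item $P$ and $Q$ are non-empty and $p\leq q$;
\item $P=\{p\}$ and $Q=\{q\}$ with $q<p$.
\end{enumerate}
\end{defi}

\begin{thm}\label{main}
For every $n\geq4$ the following are equivalent:
\begin{enumerate}[(a)]
\item $L$ is admissible;
\item $\hH$ is Liouville integrable with rational integrals;
\item $\hH$ is maximally superintegrable with elementary integrals;
\item $\hH$ is superintegrable of some rank with Liouvillian integrals.
\end{enumerate}
When they hold, $\FI(\hH)$ has transcendence degree $n-r$, where $r=|P\cup Q|+1$. The only exception is case (E2) with $p<q$, where $r=|P\cup Q|$.
\end{thm}

In particular, no $L\neq0$ preserves maximal superintegrability with rational integrals. The linear deformations of \eqref{LV} solved in \cite{MKQ} all have $Q=\emptyset$ or $p\leq q$. The admissible deformations with $q<p$ do not appear there.

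\begin{thm}\label{gen}
Let $n\geq6$, $\alpha_N\neq0$ and $\beta_1\cdots\beta_N\neq0$. If $n$ is even, assume also that $\alpha$ and $\beta$ are linearly independent. Then every Liouvillian function of the generators of $\F$ that commutes with $L$ is functionally dependent on $H$, $L$ and, for odd $n$, $C$. On the original phase space, $\FI(\hH)=\bbK(L)$.
\end{thm}

\begin{exam}
For $n=4,5$ every $L$ is admissible. For $n=6$,
\begin{gather*}
F_1=\frac{(x_1+x_2)x_4x_6}{x_3x_5},\qquad F_2=\frac{(x_1+x_2+x_3+x_4)x_6}{x_5},\\
G_1=\frac{(x_5+x_6)x_1x_3}{x_2x_4},\qquad G_2=\frac{(x_3+x_4+x_5+x_6)x_1}{x_2}.
\end{gather*}
The Hamiltonian $H+F_1+F_2+G_1+G_2$ is Liouville integrable, with commuting integrals $H$, $F_1+G_2$ and $F_2+G_1$. If we omit the term $F_1$, it is not integrable, and its rational integrals are the functions of $H$ and $\hH$. For $n=7$, the Hamiltonian $H+F_3+G_3$ is integrable, whereas $H+F_3+G_2+G_3$ is not.
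\end{exam}

\section{Integrable deformations}\label{sec5}
We show that (a) implies (b) and (c), and compute $r$. In each case we give $n$ generators of $\cA_n$ to which Corollary \ref{solved} applies. We also give $N$ commuting integrals that are independent over $\bbK$ and in terms of which $L$ can be expressed. Together with $\hH$, and with $C$ for odd $n$, these prove (b).

\subsection{The odd-dimensional case}
Let $\Y_l$ be the field generated over $\bbK$ by the ratios of $\xi_1,\ldots,\xi_l$. For $i=1,\ldots,N$ put
\[
\theta_i=\frac{\xi_{2i}}{\xi_{2i+1}},\qquad
\theta_i^*=\imath(\theta_{N+1-i})=\frac{x_{2i+2}u_{2i}}{x_{2i+1}u_{2i+2}}=\frac{a_ib_i-c}{a_ib_{i+1}+c}.
\]
The $\theta_i^*$ are the commutants called $L_i$ in \cite[Section 5.1]{MKQ}. By \eqref{xi}, \eqref{bxi} and the involution,
\[
\{\theta_j,b_i\}=-\delta_{ij}\theta_jb_i,\qquad\{\theta^*_i,a_j\}=\delta_{ij}\theta_i^*a_j,\qquad\text{and}\quad\{\theta_j,a_i\}=\{\theta_i^*,b_j\}=0\quad(i<j).
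\]
Also, $\xi_{n-1}$ commutes with all $a_i$, so that
\begin{equation}\label{om0}
\omega_0:=\dot\xi_{n-1}/\xi_{n-1}=H+\textstyle\sum_j\beta_jb_j.
\end{equation}
By \eqref{bxi} we have $\Y_{2i}=\Y_{2i-1}(b_i)$ and $\Y_{2i+1}=\Y_{2i}(a_i)=\Y_{2i}(\theta_i)$. Thus $\Y_{2N+1}=\F$ and $\cA_n=\F(\xi_{n-1})$. Since $b_i$ is rational in $c,a_i,\theta_i^*,b_{i+1}$, we also have
\begin{equation}\label{Y}
\Y_{2l}=\bbK(a_1,\theta^*_1,\ldots,a_{l-1},\theta_{l-1}^*,b_l).
\end{equation}

\paragraph{No pair with $j\leq i$.}
Choose $1\leq l\leq N+1$ with $P\subset[1,l-1]$ and $Q\subset[l,N]$. The $N$ functions $a_i$ $(i<l)$ and $b_j$ $(l\leq j\leq N)$ commute. Let $I$ be the field they generate over $\bbK$, and let $\zeta=\xi_{n-1}$. The functions $\theta_i^*$ $(i<l)$ and $\theta_j$ $(j\geq l)$ complete these to generators of $\cA_n$, and
\begin{equation}\label{th}
\dot\theta_i^*=\alpha_ia_i\theta_i^*,\qquad\dot\theta_j=-\beta_jb_j\theta_j.
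\end{equation}
The residue at $\zeta=0$ is $(\sum e_i^*\alpha_ia_i-\sum e_j\beta_jb_j)/\omega_0$. It is an integer only if all $e_i^*\alpha_i$ and $e_j\beta_j$ vanish, and then $e\in\Lambda$. Hence $r=1+|P|+|Q|$.

\paragraph{One pair with $j\leq i$.}
The pair is $(p,q)$, and
\[
L=\sum_{i<q}\alpha_ia_i+J+\sum_{j>p}\beta_jb_j,\qquad J=A+B,\quad A=\alpha_pa_p,\quad B=\beta_qb_q.
\]
The functions $a_i$ $(i<q)$, $b_j$ $(j>p)$ and $J$ commute, and \eqref{th} holds for $i<q$ and $j>p$. The middle variables $\xi_{2q+1},\ldots,\xi_{2p+1}$ satisfy \eqref{PB} in dimension $2(p-q)+1$. Let $W$ be their sum and $\Gamma$ their Casimir. By \eqref{bxi},
\begin{equation}\label{mid}
a_pb_q=c\,(w_{2q}+W)/\Gamma,\qquad\{a_p,b_q\}=-c\,w_{2q}/\Gamma.
\end{equation}
Therefore
\begin{equation}\label{ric}
\dot B=B(J-B)-\Omega,\qquad\Omega=\alpha_p\beta_q\,cW/\Gamma.
\end{equation}

Suppose $p>q$. A rational function $f$ of the ratios of the middle variables commutes with $H,b_q,w_{2q},\Gamma$, with the $a_i$ $(i<q)$ and with the $b_j$ $(j>p)$. So \eqref{mid} gives $\dot f=\Omega\{f,W\}/(BW)$. The field of such $f$ is generated by the analogues $w_1',\ldots,w'_{2(p-q)}$ of the $w_l$, and $\{w_l',W\}=Ww_l'$. Hence $\dot w'_l=(\Omega/B)w_l'$. The ratios $w'_l/w_1'$ are thus integrals, and they generate all $f$ that commute with $W$, including $W/\Gamma$. If $p=q$, there are no $w_l'$ and $W=\Gamma$.

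Let $I$ be generated over $\bbK$ by $a_i$ $(i<q)$, $b_j$ $(j>p)$, $J$ and the $w_l'/w_1'$ $(l>1)$. Take $\zeta=B$, and the further variables $\xi_{n-1}$, $\theta_i^*$ $(i<q)$, $\theta_j$ $(j>p)$ and, if $p>q$, $w_1'$. These $n$ functions generate $\cA_n$. Indeed, they give $\Y_{2q}$ by \eqref{Y}, then $\Y_{2p+1}$ by \eqref{mid}, and then $\F$ by adjoining $b_{p+1},\theta_{p+1},\ldots$ in turn.

Write $\dot B=-(B-\lambda_1)(B-\lambda_2)$. The residue of $e\cdot\omega\,dB/\dot B$ at $\lambda_1$ is
\[
\frac{e_0\big(H+\lambda_1+\sum_{j>p}\beta_jb_j\big)+e'\lambda_2+\sum e_i^*\alpha_ia_i-\sum e_j\beta_jb_j}{\lambda_2-\lambda_1},
\]
where $e_0$ belongs to $\xi_{n-1}$ and $e'$ to $w_1'$. The functions $H,\lambda_1,\lambda_2,a_i,b_j$ occurring here are algebraically independent, because $\Omega$ contains the factor $C$. So $e\in\Lambda$ precisely when $e_0$, $e'$ and all $e_i^*\alpha_i$, $e_j\beta_j$ vanish. This gives $r=|P|+|Q|+\one_{p>q}=|P\cup Q|+1$.

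To obtain $N$ commuting integrals, add to $a_i$ $(i<q)$, $b_j$ $(j>p)$ and $J$ the $p-q$ functions $F_2'/\Gamma,\ldots,F'_{p-q+1}/\Gamma$. Here the $F_l'$ are the commuting integrals of the middle system, the last of which is $W$.

\subsection{The even-dimensional case}
By Proposition \ref{coord}, $\dot\tau=\hH\tau$ throughout this subsection.

\paragraph{Case (E1).}
After applying $\imath$ if necessary, we have $\alpha=\lambda\beta$. Then $L=\sum\beta_i\ell_i$ with $\ell_i=b_i+\lambda a_i$. The $\ell_i$ commute, because \eqref{PBE} is symmetric in $i$ and $j$. The functions $\rho_i=a_i/\ell_i$ satisfy
\[
\{\rho_i,\ell_j\}=-\ell_j\,\rho_{\min(i,j)}\big(1-\lambda\rho_{\max(i,j)}\big).
\]
Put $\rho_0=0$, $z_i=\rho_i-\rho_{i-1}$ for $i\leq N$, and $z_{N+1}=1-\lambda\rho_N$. Then $\{z_i,\ell_j\}=(\lambda\rho_j-\one_{i\leq j})z_i\ell_j$. So $\theta_i=z_{i+1}/z_i$ satisfies $\dot\theta_i=\beta_i\ell_i\theta_i$.

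Since $\lambda(z_1+\cdots+z_N)+z_{N+1}=1$, we have $\F=\bbK(\ell,\theta)$. Take $I=\bbK(\ell)$ and $\zeta=\tau$. The residue $\sum e_i\beta_i\ell_i/\hH$ is an integer only if all $e_i\beta_i$ vanish. Hence $r=1+|Q|=1+|P\cup Q|$.

\paragraph{Case (E2).}
Put $A=\sum\alpha_ia_i$ and $B=\sum\beta_jb_j$. For $i\leq p\leq j$ we have $\{a_i,b_j\}=-a_ib_j$. So the $N$ functions $L$, $a_i/a_p$ $(i<p)$ and $b_j/b_p$ $(j>p)$ commute. Let $I$ be the field they generate over $\bbK$, and let $\zeta=A$. Then $\dot A=-AB$, with $B=L-A$.

These functions are completed to generators of $\cA_n$ by $\tau$ and
\[
d_j=\frac{a_j}{b_j}-\frac{a_{j-1}}{b_{j-1}}\quad(j>p),\qquad d_i^*=\imath(d_{N+1-i})=\frac{b_i}{a_i}-\frac{b_{i+1}}{a_{i+1}}\quad(i<p).
\]
By \eqref{bd} and \eqref{abd}, $\{d_j,a_i\}=-d_ja_i$ for $i<j$. Using also the involution, we find
\[
\dot d_j=-(A+\sigma_jB)d_j,\qquad\dot d_i^*=(B+\sigma_i^*A)d_i^*,\qquad
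\sigma_j=\sum_{l\geq j}\frac{\beta_lb_l}{B}\in I,\quad\sigma_i^*=\sum_{l\leq i}\frac{\alpha_la_l}{A}\in I.
\]
Let $e_0$ belong to $\tau$. Then $e\cdot\omega\,dA/\dot A$ is the combination of $dA/A$ and $dA/(A-L)$ with coefficients
\[
-e_0\hH/L-\textstyle\sum e_i^*+\sum e_j\sigma_j\qquad\text{and}\qquad e_0\hH/L+\sum e_i^*\sigma_i^*-\sum e_j.
\]
Hence $e\in\Lambda$ precisely when $e_0=0$ and both $\sum e_j\sigma_j$ and $\sum e_i^*\sigma_i^*$ are integers. Apart from $0$ and $1$, the $\sigma_j$ take $|Q|-1$ values and the $\sigma_i^*$ take $|P|-1$ values, and these values are algebraically independent. So $r=|P|+|Q|$, as claimed in Theorem \ref{main}.

\paragraph{Case (E3).}
Put $\Delta_{ij}=a_jb_i-a_ib_j$. By \eqref{PBE},
\[
\dot a_i=-\beta_q\,a_{\min(i,q)}b_{\max(i,q)},\qquad\dot b_i=\alpha_p\,a_{\min(i,p)}b_{\max(i,p)}.
\]
For $q\leq i\leq p$, the vectors $(a_i,b_i)$ satisfy one and the same traceless linear system, so their determinants are conserved. Treating $i<q$ and $i>p$ directly, we obtain the $2N-2$ integrals
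\[
L,\qquad\Delta_{qj}\ (q<j\leq p),\qquad\Delta_{jp}\ (q<j<p),\qquad\frac{a_i}{a_q},\ \frac{\Delta_{iq}}{a_q}\ (i<q),\qquad\frac{b_j}{b_p},\ \frac{\Delta_{pj}}{b_p}\ (j>p).
\]
Let $I$ be the field they generate over $\bbK$, and let $\zeta=B=\beta_qb_q$. Then $I(B,b_p)$ contains $a_p$ and $a_q$, and hence all $a_i,b_i$. So $\cA_n=I(B,b_p,\tau)$.

Equation \eqref{ric} holds with $J=L$ and $\Omega=\alpha_p\beta_q\Delta_{qp}$, and $\dot b_p=(L-B)b_p$. The residue at $\lambda_1$ is $(e_0\hH+e'\lambda_2)/(\lambda_2-\lambda_1)$, where $e'$ belongs to $b_p$. Hence $\Lambda=0$ and $r=3$.

The $N$ functions $L$, $\Delta_{qj}$ $(q<j\leq p)$, $a_i/a_q$ $(i<q)$ and $b_j/b_p$ $(j>p)$ commute. For the ratios this is immediate from \eqref{PBE}. The traceless argument shows that $\Delta_{qj}$ commutes with $b_q$ and with $a_l$ for every $l\geq j$. It therefore commutes with $\Delta_{ql}=a_lb_q+\{a_l,b_q\}$.

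\section{Non-integrable deformations}\label{sec6}
Clearly (b) and (c) each imply (d). By Lemma \ref{tri} and Proposition \ref{coord}, (d) implies that $L$ is triangular on $\F/\bbK$. It remains to show that $L$ is then admissible, and to prove Theorem \ref{gen}.

\subsection{The basic obstruction}
In this subsection and the next, $\bbK$ is any field of characteristic zero. Let $\M_N$ be the field $\bbK(b_1,\ldots,b_N,d_1,\ldots,d_N)$ with the non-degenerate bracket \eqref{bd}. For $\alpha,\beta\in\bbK^N$ put
\begin{equation}\label{model}
L=T_1+\sum_{j=1}^Nd_jS_j,\qquad S_j=\sum_{i\geq j}\alpha_ib_i,\qquad T_j=\sum_{i\geq j}\beta_ib_i.
\end{equation}
By \eqref{abd}, this is \eqref{L} when $n$ is even.

\begin{prop}\label{key}
Let $N\geq2$ and $\beta_1\alpha_N\neq0$, and let $\alpha,\beta$ be linearly independent. Suppose that all $\beta_i$ are non-zero, or that all $\alpha_i$ are non-zero. Then $\T(\M_N/\bbK)\otimes\overline{\M_N}$ has no stable plane $\W$ with $\ham_L\in\W\subset\ker dL$. In particular, $L$ is not triangular.
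\end{prop}
\begin{proof}
The last claim follows from the first, since a triangular $\ker dL/\langle\ham_L\rangle$ has a stable line. Below, the indices $j,l$ run over $2,\ldots,N$.

\smallskip\noindent\emph{Step 1: coordinates.} Put
\[
X=T_1,\qquad t_j=b_j/b_{j-1},\qquad M_j=d_jS_j,\qquad\mu_j=T_j/T_1,\qquad\nu_j=S_j/S_1.
\]
Then $(L,X,t,M)$ are birational coordinates, and $\mu_j,\nu_j\in\bbK(t)$. We need two properties of these functions.
\begin{enumerate}[(A)]
\item The $\mu_j$ are algebraically independent over $\bbK$, or the $\nu_j$ are.
\item $\mu_j$ is $0$ or non-constant, $\nu_j$ is $1$ or non-constant, and $\nu_j-\mu_j$ is non-constant.
\end{enumerate}
For (A), if all $\beta_i\neq0$ then the $\mu_j$ determine the ratios of the $b_i$, and likewise for $\alpha$ and $\nu$. For (B), write $S^+=S_j$, $S^-=S_1-S_j$, and similarly $T^\pm$. Then $S^+T^-\neq0$, which gives the first two claims. If $\nu_j-\mu_j$ is a constant $\gamma$, then
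\[
S^+T^--S^-T^+=\gamma(S^-+S^+)(T^-+T^+).
\]
Comparing degrees in $b_j,\ldots,b_N$ gives $\gamma S^+T^+=\gamma S^-T^-=0$. One of $T^+,S^-$ is non-zero, so $\gamma=0$. Then $S^+/T^+=S^-/T^-$. The two sides involve disjoint sets of variables, so both are constant. This contradicts the independence of $\alpha$ and $\beta$.

\smallskip\noindent\emph{Step 2: expansion at $M=0$.} From \eqref{bd},
\[
\frac{\dot b_i}{b_i}=\sum_{k\leq i}d_kS_k,\qquad
\frac{\dot d_j}{d_j}=-T_j-S_j\sum_{k\leq j}d_k-\sum_{k<j}d_kS_k.
\]
Here $d_1S_1=L-X-\sum M_j$. Up to terms $O(M)$ that are linear in the $M_j$, with coefficients in $\bbK(X,t)$, we obtain
\[
\dot t_j=t_jM_j,\qquad\dot X=X(L-X)+O(M),\qquad\dot M_j/M_j=-\mu_jX-\nu_j(L-X)+O(M).
\]
Let a prime denote the derivation $\partial'=\ham_L/\dot X$. Then
\begin{equation}\label{exp}
\frac{t_j'}{t_j}=fM_j+O(M^2),\qquad\frac{M_j'}{M_j}=h_j+O(M),\qquad f=\frac1{X(L-X)},\qquad h_j=\frac{\mu_j}{X-L}-\frac{\nu_j}{X}.
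\end{equation}
We expand elements of $\overline{\M_N}$ as Puiseux series in $M_2$, with coefficients algebraic over $\bbK(L,X,t,M_3/M_2,\ldots,M_N/M_2)$. From now on, $O(M^k)$ means order at least $k$. The derivation
\[
\partial_0=\partial/\partial X+\textstyle\sum_jh_jM_j\,\partial/\partial M_j
\]
acts on these series term by term, preserving the exponents, and $\partial'-\partial_0$ raises orders by at least $1$. Let $\kappa=\overline{\bbK(L,t)}$. For $\chi\in\overline{\M_N}$ the following hold.
\begin{enumerate}[(A)]\setcounter{enumi}{2}
\item If $\partial_0\chi=0$, then $\chi\in\kappa$.
\item If $\partial_0\chi=gM^e$, with $g\in\kappa(X)$ and $e\in\bbZ^{N-1}$, then $d\rho/dX+(e\cdot h)\rho=g$ has a solution $\rho\in\kappa(X)$.
\end{enumerate}
For (C), the residues $e\cdot\mu$ and $-e\cdot\nu$ of $e\cdot h\,dX$ are both integers only if $e=0$, by (A). Lemma \ref{count} shows that the constants of $\partial_0$ in $\M_N$ are $\bbK(L,t)$. The minimal polynomial of $\chi$ has constant coefficients, so $\chi\in\kappa$. For (D), take the normalised trace of $\chi$ to $\kappa(X,M)$. Expand it as an iterated Laurent series in $M_2,\ldots,M_N$, and let $\rho$ be the coefficient of $M^e$.

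\smallskip\noindent\emph{Step 3: the variational equation.} Suppose that $\W$ exists. It contains a non-zero vector $V$ with $V(X)=0$, unique up to a factor, say
\[
V=\sum_j\Big(\phi_j\,t_j\frac{\partial}{\partial t_j}+\psi_j\,M_j\frac{\partial}{\partial M_j}\Big).
\]
Divide $V$ by a component of minimal order, choosing one of the $\phi_j$ if possible. All components then have order at least $0$. The commutator $[\partial',V]$ lies in $\W$ and annihilates $X$, so it equals $\lambda V$ for some $\lambda$. By \eqref{exp},
\begin{align}
\phi_j'&=\lambda\phi_j+fM_j\psi_j+O(M^2),\label{v1}\\
\psi_j'&=\lambda\psi_j+\sum_l\phi_l\,t_l\frac{\partial h_j}{\partial t_l}+O(M).\label{v2}
\end{align}

Suppose first that some $\phi_j=1$. Then \eqref{v1} gives $\lambda=O(M)$. The terms $\phi^0,\psi^0$ of order zero therefore satisfy
\[
\partial_0\phi^0_l=0,\qquad\partial_0\psi^0_j=\sum_l\phi^0_l\,t_l\frac{\partial h_j}{\partial t_l}\qquad\text{for all }j,l.
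\]
By (C), $\phi^0$ is a non-zero vector over $\kappa$. By (A), one of the Jacobian matrices of $\mu$ and $\nu$ is invertible. So for some $j$ the last right-hand side is an element of $\kappa(X)$ with a non-zero residue. By (D) with $e=0$ it is the derivative of a rational function, which is a contradiction.

Otherwise some $\psi_j=1$, and the minimal order $\gamma$ of the $\phi_l$ is positive (possibly infinite). By \eqref{v2}, $\lambda$ has order at least $\min(\gamma,1)$. If $\gamma<1$, then \eqref{v1} shows that the leading term of a $\phi_l$ of order $\gamma$ is annihilated by $\partial_0$. This contradicts (C), as non-zero elements of $\kappa$ have order zero. Hence $\gamma\geq1$ and $\lambda\phi_j=O(M^2)$. The term $\chi$ of order one in $\phi_j$ thus satisfies $\partial_0\chi=fM_j$. By (D), some $\rho\in\kappa(X)$ satisfies
\[
X(L-X)\frac{d\rho}{dX}-\big(\mu_jX+\nu_j(L-X)\big)\rho=1.
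\]
Such a $\rho$ has no finite poles other than $0$ and $L$. A pole of order $k\geq1$ at $0$ requires $\nu_j=-k$, and one at $L$ requires $\mu_j=k$. A polynomial solution of degree $k\geq0$ requires $\nu_j-\mu_j=k$. All three possibilities are excluded by (B).
\end{proof}

\subsection{The even-dimensional case}
\begin{prop}\label{even}
If \eqref{model} is triangular on $\M_N/\bbK$, then (E1), (E2) or (E3) holds.
\end{prop}
\begin{proof}
Assume that (E1) and (E2) fail. Then $P,Q$ are non-empty and $q<p$. Fix $s$ with $q\leq s<p$. Put $S^+=S_{s+1}$, $S^-=S_1-S^+$, and similarly $T^\pm$. Then $S^+T^-\neq0$.

Give weight $-1$ to each $d_j$ with $j\neq1,s+1$, and weight $0$ to the other coordinates. By Lemma \ref{spec}(ii), the highest part
\[
L_0=T^-+T^++d_1S^-+(d_1+d_{s+1})S^+
\]
is triangular. Let $\bbK'$ be generated over $\bbK$ by $b_i/b_1$ $(i\leq s)$ and $b_i/b_N$ $(i>s)$. These ratios commute with all $b_i$ and with $d_1,d_{s+1}$. So $\bbK'(b_1,b_N,d_1,d_{s+1})$ is a copy of $\M_2$ over $\bbK'$. In it, $L_0$ has the form \eqref{model}, with coefficient vectors $(S^-/b_1,S^+/b_N)$ and $(T^-/b_1,T^+/b_N)$. By Lemma \ref{tri}(ii), $L_0$ is triangular there.

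Proposition \ref{key} now forces $S^+T^-=S^-T^+$ or $S^-=T^+=0$. The first alternative gives (E1), as in Step 1 above. So the second holds for every $s$. Taking $s=q$ gives $Q=\{q\}$, and taking $s=p-1$ gives $P=\{p\}$.
\end{proof}

\subsection{The odd-dimensional case}
We return to the field $\bbK$ of Section \ref{sec3}.

\begin{prop}\label{odd}
If $n$ is odd and $L$ is triangular on $\F/\bbK$, then $L$ is admissible.
\end{prop}
\begin{proof}
We may assume that $P,Q$ are non-empty and $q\leq p$. By \eqref{abd}, $L$ is a Laurent polynomial in $b,d$ over $\bbK$. Give weight $1$ to $b_1,\ldots,b_p$, weight $-1$ to $d_{p+1}$, and weight $0$ to the other coordinates. For $p=N$ this is consistent with $d_{N+1}=H/b_N$. The $a_i$ with $i<p$ have weight $-1$, and the highest part of $L$ is
\begin{equation}\label{top}
L_0=\sum_{j\leq p}\beta_jb_j+\alpha_pb_p(\tilde d_1+\cdots+\tilde d_p),\qquad\tilde d_j=gd_j,\qquad g=\frac{c}{b_pb_{p+1}d_{p+1}}.
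\end{equation}
The factor $g$ commutes with $b_1,\ldots,b_p$, and $\{d_j,g\}/(d_jg)$ is the same constant for all $j\leq p$. Hence $b_1,\ldots,b_p,\tilde d_1,\ldots,\tilde d_p$ satisfy \eqref{bd} and generate a copy of $\M_p$. In it, $L_0$ has the form \eqref{model}, with supports $\{p\}$ and $Q\cap[1,p]$.

By Lemmas \ref{spec}(ii) and \ref{tri}(ii), Proposition \ref{even} applies to $L_0$. Each of its three alternatives gives $Q\cap[1,p]=\{q\}$. The same argument for $\imath(L)$ gives $P\cap[q,N]=\{p\}$. So $(p,q)$ is the only pair in $P\times Q$ with $j\leq i$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The commutant of a generic linear combination}
\begin{proof}[Proof of Theorem \ref{gen}]
Suppose that $f$ is Liouvillian, commutes with $L$, and is independent of $L$ and $\bbK$. The bracket of $\F$ is non-degenerate over $\bbK$, so $\ham_f$ and $\ham_L$ span a stable plane in $\ker dL$. By Lemma \ref{spec}(i), there is a stable plane over $\overline\F$ between $\langle\ham_L\rangle$ and $\ker dL$. For even $n$ this contradicts Proposition \ref{key}. For odd $n$, Lemma \ref{spec}(ii) gives such a plane for \eqref{top}, with $p=N$ and $g=1$. This is \eqref{model} with coefficient vectors $(0,\ldots,0,\alpha_N)$ and $\beta$, and Proposition \ref{key} again gives a contradiction.

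Next, write $\cA_n=\F(\theta)$, with $\theta=\xi_{n-1}$ for odd $n$ and $\theta=\tau$ for even $n$. Use the coordinates $H,c,a,b$ on $\F$ for odd $n$, and $H,a,b$ for even $n$. By \eqref{PBO} and \eqref{PBE}, the coefficients of $\ham_L$ do not involve $H$. So $\dot f/f$ stays bounded as $H\to\infty$, for every non-zero $f\in\F$. On the other hand, $\dot\theta/\theta$ equals \eqref{om0} or $H+L$, and is unbounded. Lemma \ref{count} gives $\FI(\hH)\subset\F$. By the first part, every rational integral is algebraic over $\bbK(L)$. Since $L$ can replace $b_1$ as a generator of $\F$, such an integral lies in $\bbK(L)$.
\end{proof}

\section{Conclusion}
The functions $F_i,G_j$ generate all rational integrals of \eqref{LV}, and the deformations of $H$ that are linear in them satisfy a dichotomy. An admissible deformation is Liouville integrable with rational integrals and maximally superintegrable with elementary ones. Any other deformation is not integrable, even with Liouvillian integrals. So the preservation of superintegrability suggested in \cite{MKQ} holds for exactly the admissible $L$, and it fails generically for $n\geq6$.

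We have not classified deformations that are nonlinear in the integrals. Our negative results concern Liouvillian functions, and make no claim about smooth or real-analytic integrals on the positive orthant.

\end{document}
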